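\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Why can polynomials of high degree grow slowly?]{Why can polynomials of high degree grow slowly on semialgebraic sets?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
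Mondal and Netzer found a regular semialgebraic set in the plane on which only constants are bounded, while the polynomials of linear growth form a space of infinite dimension. They also determined all finiteness properties of the growth filtration for planar sets with one regular tentacle. We give short, elementary proofs of both results. Slowly growing polynomials are obtained by rounding the powers of a single Laurent polynomial. Together with approximate roots and leading monomials, this replaces all the geometry of surfaces in the earlier proofs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $S\subseteq\R^2$ and $d\in\N=\{0,1,\ldots\}$, let $\B_d(S)$ consist of all $f\in\R[x,y]$ such that $f^2\leq q$ on $S$ for some polynomial $q$ of degree at most $2d$. Equivalently,
$$\B_d(S)=\left\{f\in\R[x,y]\mid f(z)=O(\Vert z\Vert^d)\mbox{ as }\Vert z\Vert\to\infty\mbox{ in }S\right\}.$$
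Thus $\B_0(S)$ is the ring of polynomials bounded on $S$. These spaces form the graded algebra
$$\B(S)=\bigoplus_{d\geq0}\B_d(S)\,t^d\subseteq\R[x,y,t].$$
It was introduced by Mondal and Netzer \cite{mn}, whose questions include the following.

\begin{question}\label{qone} Does the algebra $\B(S)$ have a finite set of generators?\end{question}
\begin{question}\label{qtwo} Are the $\B_0(S)$-modules $\B_d(S)$ all finitely generated?\end{question}
\begin{question}\label{qthree} Does $\B_0(S)=\R$ force $\dim\B_d(S)<\infty$ for all $d$?\end{question}

Question \ref{qthree} comes from the moment problem. One standard method there needs a nonconstant bounded polynomial, another needs the $\B_d(S)$ to be finite-dimensional, and it had been asked whether one of them always applies to a regular semialgebraic set. The main result of \cite{mn} is that this fails, and it comes in two forms. The first is an explicit counterexample with two tentacles \cite[Theorem 3.1]{mn}. The second answers all three questions for every planar set with one regular tentacle, in terms of the \emph{last key form} of the tentacle \cite[Corollary 4.15, Propositions 4.17 and 4.18]{mn}. We reprove both.

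We first describe the existing proofs. In \cite{mn} the counterexample is verified through multinomial expansions, cancelling monomials line by line in two Newton polytopes while tracking their signs. Mondal \cite{inter} treats a family of such examples by the theory of key forms, and obtains infinite dimension for an unspecified $d$. Plaumann and Scheiderer \cite{ps} quote the example and deduce that it has no compatible toric completion.

The classification in \cite{mn} uses a normal compactification of $\C^2$ with rational singularities, Reider's theorem and the Nakai--Moishezon criterion. It also depends on two substantial theorems of Mondal, a criterion for algebraic contractibility \cite{contr,alg} and a criterion for the sign of a valuation \cite{sign}. Xie \cite{xie} extended the sign criterion to several valuations by potential theory on the valuative tree. Galindo and Monserrat \cite{gm} studied related finiteness questions through cones of curves and Cox rings. We know of no earlier elementary proof of the classification.

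The present paper is organized as follows. Section \ref{count} proves the counterexample in less than a page. There is an obvious bounded Laurent polynomial $F$ on the set, and $F^m$ can be rounded to a polynomial with an error of linear growth. Section \ref{plane} applies the same rounding to the last key form and proves the classification. The algebraic part works over any field of characteristic zero, and it yields an explicit $d$ with $\dim\B_d(S)=\infty$ where \cite{mn} yields existence. The two sections are independent, and neither uses any of the results mentioned above. From real geometry we need only cell decomposition and Puiseux expansions. We do not revisit the other parts of \cite{mn}, such as the theorem on standard tentacles, whose proof is already short, or the applications to moment problems.

The individual tools are classical. The rounding imitates the construction of polynomials with integer coefficients by Fekete and Szeg\H{o} \cite{fs} (see also \cite[Section 6.1]{rum}), with $\R[x]$ in the role of $\Z$. Expansions in key forms go back to MacLane \cite{mac}, and approximate roots to Abhyankar and Moh \cite{am} (see also \cite{moh,pp}). The relation between these two notions is pointed out in \cite{alg}. Generating an algebra through its leading monomials is the method of subalgebra bases \cite{rs}, and a related semigroup argument occurs in \cite[Proposition 4.14]{mn}. Our contribution is to show that these tools suffice.

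\section{The counterexample}\label{count}

The set of Mondal and Netzer is $S=S_+\cup S_-$, where
$$S_\pm=\left\{(x,y)\in\R^2\mid x\geq1,\ 1\leq x^3y\mp x^6-x\leq2\right\}.$$

\begin{theorem}\label{counter}
For this set, $\B_0(S)=\R$ and $\dim\B_1(S)=\infty$.
\end{theorem}

\begin{proof}
Put $w=y-x^{-2}$ and $F=w^2-x^6$. The set $S_\pm$ is the union, over $r\in[1,2]$, of the curves on which $x\geq1$ and
\begin{equation}\label{curves}
w=\pm x^3+rx^{-3},\qquad F=\pm2r+r^2x^{-6}.
\end{equation}
Let $e_{2j}=F^j$ and $e_{2j+1}=wF^j$. Then $e_s$ is monic of degree $s$ in $y$, with coefficients in $\R[x^2,x^{-2}]$. On $S$ we have $F=O(1)$ and $e_s=O(x^3)$.

\smallskip\noindent\emph{The space $\B_1(S)$.}
Start with $F^m$. For $s=2m-1,\ldots,0$ in turn, subtract $c_s(x)e_s$, where $c_s\in x^{-2}\R[x^{-2}]$ is the part with negative exponents of the current coefficient of $y^s$. This makes that coefficient a polynomial and leaves the higher ones unchanged. We end with a polynomial
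$$P_m=F^m-\sum_{s<2m}c_se_s$$
of degree $2m$ in $y$. On $S$ each $c_se_s$ is $O(x^{-2}\cdot x^3)$, so $P_m=O(x)$. Hence $P_0,P_1,\ldots$ are linearly independent elements of $\B_1(S)$.

\smallskip\noindent\emph{The ring $\B_0(S)$.}
Let $0\neq f\in\B_0(S)$ and write
$$f=\sum_{j=0}^m(a_j+b_jw)F^j,\qquad a_j,b_j\in\R[x,x^{-1}],\quad (a_m,b_m)\neq(0,0).$$
Let $D$ be the largest exponent of $x$ in any $a_j$ or $x^3b_j$, and let $\alpha_j$ and $\beta_j$ be their coefficients at $x^D$. Along the curves \eqref{curves},
$$f=x^D\sum_j(\alpha_j\pm\beta_j)(\pm2r)^j+O(x^{D-1}).$$
The sum cannot vanish for both signs and all $r$, so $D\leq0$. That is, $\deg a_j\leq0$ and $\deg b_j\leq-3$ for all $j$.

Now we use that $f$ is a polynomial. Its coefficient at $y^{2m+1}$ is $b_m$, so $b_m=0$. Its coefficient at $y^{2m}$ is then $a_m$, so $a_m$ is a nonzero constant. If $m\geq1$, its coefficient at $y^{2m-1}$ is $-2ma_mx^{-2}+b_{m-1}$. This has degree $-2$, which is impossible. So $m=0$ and $f$ is constant.
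\end{proof}

\section{Planar sets with one tentacle}\label{plane}

\subsection{The semidegree of a tentacle}

Let $K$ be a field of characteristic zero and $L=K[x,x^{-1},y]$. Fix $\omega\in\Q$ and a finite $K$-linear combination $\phi(x)$ of powers $x^q$ with $q\in\Q$, $q>\omega$. With a new variable $\xi$, each $0\neq f\in L$ has an expansion
\begin{equation}\label{delta}
f(x,\phi(x)+\xi x^\omega)=f^*(\xi)\,x^{\delta(f)}+\mbox{lower powers of }x,
\end{equation}
where $0\neq f^*\in K[\xi]$ and $\delta(f)\in\Q$. We put $\delta(0)=-\infty$. The function $\delta$ is a \emph{semidegree}:
$$\delta(fg)=\delta(f)+\delta(g),\qquad\delta(f+g)\leq\max\{\delta(f),\delta(g)\}.$$
Also $(fg)^*=f^*g^*$. For a fixed rational number $\rho>0$ we set
$$A_d=\{f\in K[x,y]\mid\delta(f)\leq\rho d\},\qquad A=\bigoplus_{d\geq0}A_d\,t^d.$$

\begin{definition}
A semialgebraic set $S\subseteq\R^2$ has \emph{one regular tentacle} if, for all large $r$, the set $\{z\in S\mid\Vert z\Vert>r\}$ is nonempty, connected, and contained in the closure of its interior.
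\end{definition}

The next lemma corresponds to \cite[Lemmas 4.2 and 4.3]{mn}, and its proof follows the same idea. We use two textbook facts \cite[Sections 5.1 and 3.3]{bpr}. Given a semialgebraic set and a large $r$, the half-plane $x>r$ is cut by finitely many disjoint graphs of continuous semialgebraic functions into \emph{cells} (the graphs and the open bands they leave), each contained in the set or disjoint from it. Moreover, each such function is given near $+\infty$ by a real Puiseux series in $1/x$.

\begin{lemma}\label{tentacle}
Let $S$ have one regular tentacle, and let $K=\R$. In suitable linear coordinates there are $\phi,\omega,\rho$ with $\B_d(S)=A_d$ for all $d$.
\end{lemma}

\begin{proof}
The limit points of $z/\Vert z\Vert$, as $\Vert z\Vert\to\infty$ in $S$, form a decreasing intersection of nonempty compact connected sets. So there is either one limit direction, or there are infinitely many. If $f\in\B_d(S)$ has degree greater than $d$, its top homogeneous part vanishes in every limit direction. With infinitely many directions this is impossible, and we take $\phi=0$ and $\omega=\rho=1$, so that $\delta=\deg$.

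If there is one limit direction, choose linear coordinates in which, far out on $S$, we have $x>0$ and $\Vert z\Vert/x^\rho$ lies between two positive constants. Any linear form $x$ that is positive in the limit direction will do, with $\rho=1$. For large $r$, the cells that make up $S\cap\{x>r\}$ are consecutive, since a missing cell between two of them would disconnect the tentacle. So, up to its boundary curves, this set is a band $\psi_1(x)<y<\psi_2(x)$, and $\psi_1<\psi_2$ by regularity. Let $\omega$ be the largest exponent at which the Puiseux series of the $\psi_i$ differ, and let $\phi$ be their common part above $\omega$. Then
$$\psi_i=\phi+(a_i+o(1))x^\omega,\qquad a_1<a_2.$$
Thus $\xi=(y-\phi)x^{-\omega}$ is bounded far out on $S$, and \eqref{delta} gives $f=O(x^{\delta(f)})$ there. This order is attained along the curve $\xi=c$, for any $c\in(a_1,a_2)$ with $f^*(c)\neq0$. Hence $f\in\B_d(S)$ if and only if $\delta(f)\leq\rho d$.
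\end{proof}

\subsection{Key forms}

From now on, \emph{monic} refers to the variable $y$. The \emph{key forms} $f_0,\ldots,f_l\in L$ of $\delta$ arise by cancelling leading terms until $\xi$ appears. Put $f_0=x$ and $f_1=y$, and write $\omega_k=\delta(f_k)$ and $\Gamma_k=\Z\omega_0+\cdots+\Z\omega_k$. Suppose that $f_0,\ldots,f_k$ have been constructed. If $f_k^*$ is not constant, stop and put $l=k$.

Otherwise let $p_k=[\Gamma_k:\Gamma_{k-1}]$. Each group $\Gamma_j/\Gamma_{j-1}$ is cyclic of order $p_j$, generated by $\omega_j$. So every element of $\Gamma_{k-1}$ is the $\delta$-value of exactly one product
\begin{equation}\label{product}
x^af_1^{\alpha_1}\cdots f_{k-1}^{\alpha_{k-1}},\qquad a\in\Z,\quad0\leq\alpha_j<p_j.
\end{equation}
Let $M_k$ be the product of value $p_k\omega_k$. Since $f_k^*$ and $M_k^*$ are constants, there is a unique $c_k\in K\setminus\{0\}$ such that
\begin{equation}\label{next}
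f_{k+1}:=f_k^{p_k}-c_kM_k\qquad\mbox{satisfies}\qquad\omega_{k+1}<p_k\omega_k.
\end{equation}
By induction $f_k$ is monic of degree $n_k:=p_1\cdots p_{k-1}$, because $\deg_yM_k\leq\sum_{j<k}(p_j-1)n_j=n_k-1$.

The process stops. Otherwise, since all values of $\delta$ have a common denominator, we would have $p_k=1$ for large $k$. Then $n_k$ would become constant while $\omega_k\to-\infty$. But $\omega_k\geq n_k\omega$, as the expansion \eqref{delta} of $f_k$ contains the term $\xi^{n_k}x^{n_k\omega}$.

Every $N\in\N$ is uniquely of the form $\sum_{k=1}^l\alpha_kn_k$ with $\alpha_k\in\N$ and $\alpha_k<p_k$ for $k<l$. Put
$$e_N=f_1^{\alpha_1}\cdots f_l^{\alpha_l}.$$
This is monic of degree $N$, so the elements $x^ae_N$ with $a\in\Z$, $N\in\N$ form a $K$-basis of $L$.

\begin{lemma}\label{basis}
For $0\neq f\in L$, the number $\delta(f)$ is the largest value of $\delta$ on the basis elements that occur in $f$.
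\end{lemma}

\begin{proof}
The products \eqref{product} with $k=l$ have distinct values. So distinct basis elements $u$ of the same value have distinct exponents $\alpha_l$. The corresponding polynomials $u^*$ are nonzero multiples of $(f_l^*)^{\alpha_l}$. They have distinct degrees and cannot cancel.
\end{proof}

By \eqref{next} and Lemma \ref{basis}, the $f_k$ satisfy the defining conditions of \cite[Definition 3.16]{alg}, so they are the key forms meant in \cite{mn}. We write
$$n=n_l,\qquad\lambda=\delta(f_l),\qquad\mu=\lambda/n,\qquad\kappa=\sum_{k=1}^{l-1}(p_k-1)(\omega_k-\mu n_k).$$
The ratios $\omega_k/n_k$ decrease strictly by \eqref{next}, so $\omega_k-\mu n_k>0$ for $1\leq k<l$. Therefore
\begin{equation}\label{slope}
\mu N\leq\delta(e_N)\leq\mu N+\kappa,\qquad\mbox{and}\qquad\delta(e_N)=\mu N\iff n\mid N.
\end{equation}
Order the monomials $x^ay^N$ first by $N$ and then by $a$. If $f$ has leading monomial $x^ay^N$, then $x^ae_N$ occurs in $f$, and so
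\begin{equation}\label{lower}
\delta(f)\geq a+\delta(e_N)\geq a+\mu N.
\end{equation}
The rest of the proof determines how closely polynomials can approach this bound.

\subsection{Rounding}

\begin{proposition}\label{round}\mbox{}
\begin{enumerate}
\item Let $\lambda\geq0$. For each $m\in\N$ there is a monic $P_m\in K[x,y]$ of degree $mn$ with $\delta(P_m)\leq m\lambda+\max\{0,\kappa-1\}$.
\item Let $\lambda<0$, let $N$ be a positive multiple of $n$, and let $a\in\N$ satisfy $a+\mu N\leq0$. Then there is $P\in K[x,y]$ with $\delta(P)\leq0$ whose leading monomial is a positive power of $x^ay^N$. If $a+\mu N<0$, we can have $\delta(P)<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) put $a=0$ and $N=n$. In both cases $G=x^ae_N$ has value $a+\mu N$, and the leading coefficient of $G^m$ with respect to $y$ is the polynomial $x^{ma}$. For $s=mN-1,\ldots,0$ in turn, remove the negative powers of $x$ from the coefficient of $y^s$ by subtracting a multiple of $e_s$. This gives a polynomial
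$$P_m=G^m-R_m$$
with leading monomial $(x^ay^N)^m$, where $R_m$ is a $K$-linear combination of elements $x^{-b}e_s$ with $b\geq1$ and $s<mN$. By \eqref{slope},
$$\delta(x^{-b}e_s)\leq-b+\mu s+\kappa.$$
If $\mu\geq0$, this is at most $m\lambda+\kappa-1$, which proves (1).

If $\mu<0$, only finitely many of all the elements $x^{-b}e_s$ with $b\geq1$, $s\geq0$ have nonnegative value. Some nontrivial finite linear combination $\sum_{m\geq1}\gamma_mR_m$ involves none of these, and so has negative value. Since $\delta(G^m)=m(a+\mu N)$, the polynomial $P=\sum\gamma_mP_m$ proves (2).
\end{proof}

\subsection{Approximate roots}

The next statement is a form of the main technical result of \cite{contr,alg}; compare \cite[Section 2.2]{sign}. We prove it directly, by Tschirnhausen transformations.

\begin{proposition}\label{root}
If a nonconstant $P\in K[x,y]$ satisfies $\delta(P)\leq\mu\deg_yP$, then all key forms are polynomials.
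\end{proposition}

\begin{proof}
By \eqref{lower} and \eqref{slope}, the leading monomial of $P$ is $y^{mn}$ for some $m\geq1$. Scale $P$ to be monic, and put $g_{l+1}=P$ and $p_l=m$.

\smallskip\noindent\emph{Step 1: For $k=l,\ldots,1$ there is a monic $g_k\in K[x,y]$ of degree $n_k$ with $\delta(g_k)\leq\omega_k$.}

Write $p=p_k$. We already have $g_{k+1}$, which is monic of degree $pn_k$. It satisfies $\delta(g_{k+1})\leq p\omega_k$, by hypothesis if $k=l$ and by \eqref{next} otherwise. Consider all monic $g\in L$ of degree $n_k$ with $\delta(g)\leq\omega_k$; one of them is $f_k$. Choose $g$ among them so that $h=g_{k+1}-g^p$ has the least degree in $y$.

Suppose that $\deg_yh=(p-1)n_k+s$ with $0\leq s<n_k$, and let $c\in K[x,x^{-1}]$ be the leading coefficient of $h$. Since $e_{(p-1)n_k+s}=e_sf_k^{p-1}$, Lemma \ref{basis} gives
$$\delta(ce_s)+(p-1)\omega_k\leq\delta(h)\leq p\omega_k.$$
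So $g+ce_s/p$ is also a candidate. Its $p$-th power is $g^p+ce_sg^{p-1}$ plus terms of degree less than $\deg_yh$. It therefore cancels the leading term of $h$, contrary to the choice of $g$.

Hence $\deg_yh<(p-1)n_k$. Write $g=y^{n_k}+b_1y^{n_k-1}+\cdots+b_{n_k}$. For $1\leq i\leq n_k$, the coefficient of $y^{pn_k-i}$ in $g^p$ agrees with that in $g_{k+1}$, so it lies in $K[x]$. It equals $pb_i$ plus an integer polynomial in $b_1,\ldots,b_{i-1}$. By induction all $b_i$ lie in $K[x]$, and we take $g_k=g$.

\smallskip\noindent\emph{Step 2: If $k<l$ and $f_1,\ldots,f_k$ are polynomials, then so is $f_{k+1}$.}

The $e_s$ with $s<n_{k+1}$ are monic polynomials, so the polynomial
$$g_{k+1}-f_k^{p_k}=(g_{k+1}-f_{k+1})-c_kM_k,$$
of degree less than $n_{k+1}$ in $y$, is a $K[x]$-linear combination of them. The difference in parentheses has value at most $\omega_{k+1}<\delta(M_k)$. By Lemma \ref{basis}, the basis element $M_k$ does not occur in it. So $M_k$ occurs on the left, and its exponent $a$ in \eqref{product} is nonnegative. Thus $M_k$ and $f_{k+1}$ are polynomials.

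Since $f_1=y$, the proposition follows.
\end{proof}

\subsection{Finiteness properties}

\begin{theorem}\label{main}
Let $\delta$ be as in \eqref{delta}, with last key form $f_l$ and $\lambda=\delta(f_l)$.
\begin{enumerate}
\item If $f_l$ is a polynomial, then all key forms are polynomials.
\item $\delta$ is nonnegative on $K[x,y]\setminus\{0\}$ if and only if $\lambda\geq0$.
\item $A_0=K$ if and only if $\lambda>0$, or $\lambda=0$ and $f_l$ is not a polynomial.
\item All $A_d$ are finite-dimensional if and only if $\lambda>0$. If $\lambda=0$, then $\dim A_d=\infty$ whenever $\rho d\geq\kappa-1$.
\item $A$ is finitely generated over $K$ if and only if $\lambda<0$ or $f_l$ is a polynomial. The same criterion holds for finite generation over $A_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) is Proposition \ref{root} with $P=f_l$. For (2)--(4) we distinguish the three signs of $\lambda$.

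If $\lambda>0$, then \eqref{lower} shows that $\delta$ is positive on nonconstant polynomials. It also shows that only finitely many leading monomials occur in $A_d$, so $\dim A_d<\infty$.

If $\lambda=0$, then $\delta\geq0$ on nonzero polynomials by \eqref{lower}. By Proposition \ref{round}(1), the space $A_d$ contains all $P_m$ once $\rho d\geq\kappa-1$. If $f_l$ is a polynomial, it is a nonconstant element of $A_0$. If it is not, then $A_0=K$ by Proposition \ref{root}.

If $\lambda<0$, then Proposition \ref{round}(2) with $a=0$ gives a nonconstant polynomial of negative value. All its powers lie in $A_0$.

\smallskip\noindent\emph{Necessity in} (5).
Let $\lambda\geq0$ and let $f_l$ not be a polynomial, so that $A_0=K$. Suppose that finitely many elements $h_it^{d_i}$ generate $A$. Whenever $\deg_yh_i>0$, Proposition \ref{root} gives $\mu\deg_yh_i<\delta(h_i)\leq\rho d_i$. So there is $\varepsilon>0$ such that
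$$(\mu+\varepsilon)\deg_yh\leq\rho d$$
for every generator $ht^d$. This inequality passes to products and to sums of equal degree in $t$, hence to all $h\in A_d$. But $P_m\in A_d$ for some $d$ with $\rho d\leq m\lambda+\kappa+\rho$. We get $\varepsilon mn\leq\kappa+\rho$ for all $m$, which is absurd.

\smallskip\noindent\emph{Sufficiency in} (5).
Let $\Sigma\subseteq\N^3$ be the semigroup of all $(a,N,d)$ such that $x^ay^N$ is the leading monomial of an element of $A_d$. By \eqref{lower} it lies in the cone
$$C=\left\{(a,N,d)\in\R_{\geq0}^3\mid a+\mu N\leq\rho d\right\}.$$
This cone is spanned by $(0,0,1)$ and $(\rho,0,1)$, together with
$$(0,\rho,\mu)\quad\mbox{if }\lambda\geq0,\qquad\qquad(0,1,0),\ (-\mu,1,0)\quad\mbox{if }\lambda<0.$$
Each of these vectors has a positive multiple in $\Sigma$. For the first two, use $1$ and a power of $x$. If $\lambda\geq0$, use a power of $f_l$, which is then a polynomial by assumption. If $\lambda<0$, use Proposition \ref{round}(2).

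So $C$ is spanned by finitely many $v_i\in\Sigma$. Every lattice point of $C$ is an $\N$-linear combination of the $v_i$ plus one of the finitely many lattice points of $\sum_i[0,1]v_i$. Hence the semigroup ring $K[C\cap\Z^3]$ is a finite module over the noetherian ring $K[\sum_i\N v_i]$, and so is its submodule $K[\Sigma]$. Thus $\Sigma$ is finitely generated.

Choose elements $h_jt^{d_j}\in A$ corresponding to generators of $\Sigma$. For $0\neq h\in A_d$, some product of them has the form $h't^d$, where $h'$ has the same leading monomial as $h$. Subtracting a scalar multiple of $h'$ lowers the leading monomial of $h$. Since the monomials of $K[x,y]$ are well-ordered, the $h_jt^{d_j}$ generate $A$ over $K$, and hence over $A_0$.
\end{proof}

For $K=\C$, Theorem \ref{main} contains \cite[Theorem 4.12, Propositions 4.13 and 4.14, Corollary 4.15]{mn} for the semidegrees \eqref{delta}. For $K=\R$, it combines with Lemma \ref{tentacle} to give the classification.

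\begin{cor}\label{single}
Let $S\subseteq\R^2$ be a semialgebraic set with one regular tentacle. Let $f_l$ be the last key form of its semidegree $\delta$, and $\lambda=\delta(f_l)$. Then the following holds.
\begin{center}\small\upshape
\begin{tabular}{l|c|c|c}
 & $\B_0(S)=\R$ & all $\dim\B_d(S)<\infty$ & $\B(S)$ fin.\ gen.\\ \hline
$\lambda>0$, $f_l\in\R[x,y]$ & yes & yes & yes\\
$\lambda>0$, $f_l\notin\R[x,y]$ & yes & yes & no\\
$\lambda=0$, $f_l\in\R[x,y]$ & no & no & yes\\
$\lambda=0$, $f_l\notin\R[x,y]$ & yes & no & no\\
$\lambda<0$ & no & no & yes
\end{tabular}
\end{center}
\end{cor}

The last column answers Question \ref{qone}. In a finitely generated graded algebra, the part of degree zero is finitely generated, and each graded part is a finite module over it. So $\B_0(S)$ is finitely generated in every row, and Questions \ref{qtwo} and \ref{qthree} have a negative answer exactly in the fourth row.

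\begin{example}
Let $S$ be given by $x\geq1$, $y\geq0$ and $0\leq y^2-x^5-x^{-1}y\leq1$, as in \cite[Example 4.22(4)]{mn}. Here $\phi=x^{5/2}+\frac12x^{-1}$, $\omega=-5/2$ and $\rho=5/2$. The key forms are
$$x,\qquad y,\qquad y^2-x^5,\qquad y^2-x^5-x^{-1}y,$$
so $\lambda=0$ and $\kappa=5/2$. We are in the fourth row, and $\B_0(S)=\R$. By Theorem \ref{main}(4), infinite dimension occurs already for $\B_1(S)$.
\end{example}

\end{document}
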